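\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\parskip \medskipamount
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\BCap}{\mathrm{BCap}}

\title{A short proof of the non triviality of the percolation threshold for Branching Interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schapira proved that the vacant set of Branching Interlacements on $\Z^d$, $d\ge5$, has a positive and finite percolation threshold when the offspring distribution has a finite exponential moment. We give a short proof of this theorem under the same hypothesis. The main step is an exponential moment bound for the weighted number of translates of a fixed set that are visited, which we obtain by conditioning on the first generation of a critical branching random walk. The only result on branching random walks that we quote is Zhu's formula for the branching capacity as a limit of hitting probabilities.
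\newline
MSC 2020 \emph{subject classifications.} 60K35, 60J80.
\end{abstract}

\section{Introduction}
The vacant set of Sznitman's Random Interlacements percolates at low intensity and does not at high intensity. This was established in~\cite{Sz10,SSz}, and R\'ath~\cite{R} later gave a short proof, based on a dyadic renormalization scheme in the spirit of~\cite{Sz12}.

We study the same question for Branching Interlacements, a model constructed by Zhu~\cite{Zhu18} in which the trajectories are tree-indexed random walks. Throughout, $d\ge 5$, the steps are those of the simple random walk on $\Z^d$, and the offspring distribution $\mu$ has mean one and variance $\sigma^2\in(0,\infty)$. The interlacement set at level $u>0$ is a random subset $\mathcal I^u$ of $\Z^d$, with law determined by
\begin{equation}\label{law}
\PP(\mathcal I^u\cap K=\emptyset)=\exp\big(-u\cdot\BCap(K)\big),\qquad K\subset \Z^d\text{ finite}.
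\end{equation}
Here $\BCap$ is the branching capacity, recalled in Section~\ref{sec.cap}. Let $p(u)$ be the probability that the vacant set $\mathcal V^u=\Z^d\setminus\mathcal I^u$ has an infinite nearest neighbor component, and let $u_*=\inf\{u:p(u)=0\}$. Our purpose is to give a simpler proof of the following theorem, which had been announced in~\cite{Zhu18}.

\begin{thm}[Schapira~\cite{Sch}]\label{thm.main}
If $\sum_{j\ge0}e^{cj}\mu(j)<\infty$ for some $c>0$, then $0<u_*<\infty$ in every dimension $d\ge5$.
\end{thm}

The hard part is $u_*>0$. Following~\cite{R}, the proof in~\cite{Sch} starts from the fact that a long occupied path in a plane meets $2^n$ well separated frames, that is, boundaries of squares. To compensate for the number of possible positions of these frames, one needs an exponential moment of \emph{large} order for the number of frames visited by one trajectory. This is obtained in~\cite{Sch} by describing a branching random walk along its path of first visit, decorrelating the trees on the two sides of that path, and performing a multiscale surgery on the path itself.

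We avoid moments of large order by counting something else. Tile the plane with frames of a fixed size. In each of $2^n$ well separated regions, a long path meets at least $M$ frames of the tiling, and we may take $M$ as large as we wish. It is therefore enough to give each frame a \emph{small} weight, of order $1/M$. Small weights are handled by our next result, in which $g$ is the Green's function of the simple random walk and $G=g*g$.

\begin{prop}\label{prop.exp}
Under the hypothesis of Theorem~\ref{thm.main}, there is $\varepsilon=\varepsilon(d,\mu)>0$ with the following property. For any finite nonempty $K\subset\Z^d$ and any $b>\BCap(K)$, there is $\delta>0$, such that if $\varphi:\Z^d\to[0,\infty)$ is finitely supported and satisfies
\begin{equation}\label{hyp}
b\,\|G*\varphi\|_\infty\le\varepsilon\qquad\text{and}\qquad\|\varphi\|_\infty\le\delta,
\end{equation}
then for all $u>0$,
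$$\E\Big[\exp\Big(\sum_{y\in\Z^d}\varphi(y)\,\one\{\mathcal I^u\cap(y+K)\ne\emptyset\}\Big)\Big]\le\exp\big(2ub\,\|\varphi\|_1\big).$$
\end{prop}

The closest earlier result is the bound of Asselah, Schapira and Sousi on exponential moments of occupation times~\cite[Theorem 1.5]{ASS}. Replacing each indicator by an occupation time would however put $|K|$ in place of $\BCap(K)$, and in dimension five we cannot afford this. We retain the capacity by leaving the first moment untouched. Writing $X$ for the sum in the exponential, viewed as a function of the range of a branching random walk, we run a recursion on $e^X-1-X$ only. The recursion is then closed by a supersolution, as is classical for equations with a superlinear source, see Kalton and Verbitsky~\cite{KV}.

The rest of the argument follows known lines. The restriction to a plane goes back to~\cite{Sz10,SSz}, the dyadic scheme and the proof of $u_*<\infty$ are those of~\cite{R,Sch}, and a coarse graining by vacant frames was used for Random Interlacements by Drewitz, R\'ath and Sapozhnikov~\cite{DRS}. Apart from standard facts on the simple random walk and planar duality, we use only~\eqref{law} and Zhu's formula~\eqref{Zhu} below. In particular, the infinite invariant tree, the uniform hitting estimates of~\cite{Zhu16} and the last passage decomposition of~\cite{ASS}, which all enter the proof in~\cite{Sch}, are not needed.

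Section~\ref{sec.prel} sets up notation and reproves two known capacity estimates. Proposition~\ref{prop.exp} is proved in Section~\ref{sec.exp}, and Theorem~\ref{thm.main} in Section~\ref{sec.main}.

\section{Preliminaries}\label{sec.prel}
\subsection{Notation and Green's function}
We write $|x|$ for the $\ell_\infty$-norm of a point, and measure all distances in this norm. The notation $a\lesssim a'$ means $a\le Ca'$ with $C$ depending only on $d$ and $\mu$. The constants $C_1,C_2,C_3$ also depend only on $d$ and $\mu$.

Let $P$ be the transition operator of the simple random walk, so that $g=\one_{\{0\}}+Pg$. At infinity, $g$ is equivalent to a positive constant times the Euclidean norm to the power $2-d$, see~\cite[Theorem 4.3.1]{LL}. Consequently $g(x)\le G(x)\lesssim(1+|x|)^{4-d}$, and for any finitely supported $\psi:\Z^d\to\mathbb R$,
\begin{equation}\label{mass}
\lim_{|x|\to\infty}\frac{g*\psi(x)}{g(x)}=\sum_{y}\psi(y).
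\end{equation}

\begin{lem}\label{lem.3G}
There is $C_1>0$, such that for any finitely supported $\varphi\ge0$,
$$g*(g*\varphi)^2\le C_1\,\|G*\varphi\|_\infty\cdot g*\varphi.$$
\end{lem}
\begin{proof}
One of $|x-y|$ and $|y-z|$ is at least $|x-z|/2$, which gives the usual $3G$ inequality
$$g(x-y)g(y-z)\lesssim g(x-z)\big(g(x-y)+g(y-z)\big).$$
Multiply it by $\varphi(z)\cdot (g*\varphi)(y)$, and sum over $y$ and $z$.
\end{proof}

\subsection{Branching random walk and branching capacity}\label{sec.cap}
Consider a Bienaym\'e-Galton-Watson tree with offspring distribution $\mu$. Place its root at $x$, and each other vertex at an independently and uniformly chosen neighbor of the position of its parent. Let $\mathcal T_c^x$ be the set of all positions, and put
$$h_K(x)=\PP(\mathcal T^x_c\cap K\neq\emptyset),\qquad f(s)=\sum_{j\ge0}\mu(j)s^j.$$
By~\cite[Theorem 1.1]{Zhu16} (see also~\cite[(1.1) and (1.2)]{ASS}), for any finite $K\subset\Z^d$,
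\begin{equation}\label{Zhu}
\BCap(K)=\lim_{|x|\to\infty}\frac{h_K(x)}{g(x)}.
\end{equation}
The reader may take this as the definition of $\BCap$. It shows that $\BCap$ is subadditive and invariant under the isometries of $\Z^d$. By~\eqref{law}, the law of $\mathcal I^u$ is thus translation invariant.

The next two lemmas are weak forms of~\cite[Corollary 1.4]{ASS} and~\cite[Theorem 1.4]{Zhu16} respectively. We give direct proofs in order to be self-contained.

\begin{lem}\label{lem.cap}
For any finite nonempty $K\subset\Z^d$,
$$\frac{|K|}{\|G*\one_K\|_\infty}\lesssim\BCap(K)\le|K|.$$
\end{lem}
\begin{proof}
Let $N$ be the number of vertices with position in $K$, when the root is at $x$. Then $\E[N]=m(x)$, where $m=g*\one_K=\one_K+Pm$. Sorting pairs of vertices by their most recent common ancestor, and applying Lemma~\ref{lem.3G}, we get
$$\E[N^2]=g*\big(\one_K+2\cdot\one_K\,Pm+\sigma^2(Pm)^2\big)(x)\lesssim g*m^2(x)\lesssim\|G*\one_K\|_\infty\,m(x).$$
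Now divide $\E[N]^2/\E[N^2]\le h_K(x)\le\E[N]$ by $g(x)$, and use~\eqref{mass} and~\eqref{Zhu}.
\end{proof}

We identify $\Z^2$ with $\Z^2\times\{0\}^{d-2}$, and for $\ell\ge2$ we define the frame
$$\square_\ell=\{0,\dots,\ell\}^2\setminus\{1,\dots,\ell-1\}^2.$$

\begin{lem}\label{lem.frame}
One has $\BCap(\square_\ell)=o(\ell^{d-4})$, as $\ell\to\infty$.
\end{lem}
\begin{proof}
For $d\ge6$, use $\BCap(\square_\ell)\le4\ell$. For $d=5$, it suffices by subadditivity to treat the segment $K=\{0,\dots,\ell\}\times\{0\}^4$. We use a test function argument from the theory of removable singularities~\cite{BP}.

Let $h=h_K$ and $q=h-Ph$. For $s\in[0,1]$ and integers $j\ge 0$, one has $(1-s)^j\ge1-js+s^2\one\{j\ge2\}$. Hence $f(1-s)\ge1-s+cs^2$, with $c=\mu([2,\infty))>0$. Outside $K$, the branching property gives $1-h=f(1-Ph)$, so $q\le-c(Ph)^2$, and in particular $h\le Ph$. Therefore
$$q\le-ch^2\quad\text{outside }K,\qquad q\le1\quad\text{on }K.$$
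Letting $n\to\infty$ in $h-P^nh=\sum_{i<n}P^iq$ shows that $h=g*q$. So for any finitely supported $\chi$ with $\one_K\le\chi\le1$, we have $h\le g*(\chi q)$, and by~\eqref{mass} and~\eqref{Zhu},
\begin{equation}\label{test}
0\le \BCap(K)\le\sum_x\chi(x)q(x)=\sum_xh(x)(\chi-P\chi)(x)\le\|h\|_2\,\|\chi-P\chi\|_2.
\end{equation}
Letting $\chi$ increase to $1$ in the inequality $\sum\chi q\ge0$ gives $\|h\|_2^2\lesssim\ell$.

Next take $\chi(x_1,x')=\one\{0\le x_1\le\ell\}\,\psi(x')$, where $\psi:\Z^4\to[0,1]$ is finitely supported and $\psi(0)=1$. With $\Delta$ the discrete Laplacian on $\Z^4$, we have $\|\chi-P\chi\|_2^2\le\ell\|\Delta\psi\|_2^2+C(\psi)$, the last term coming from the two ends of the segment. Thus~\eqref{test} yields
$$\limsup_{\ell\to\infty}\ \BCap(K)/\ell\lesssim\|\Delta\psi\|_2.$$
Finally fix a smooth $\theta:\mathbb R^4\to[0,1]$, equal to $1$ for $|x'|\le1$ and to $0$ for $|x'|\ge2$. Let $\theta_j=\theta(\cdot/4^j)$ and $\psi=\frac1J\sum_{j=1}^J\theta_j$. The functions $\Delta\theta_j$ are $O(4^{-2j})$, and are supported in the disjoint shells $\{4^j\le|x'|\le2\cdot4^j\}$, which have $O(4^{4j})$ points. Hence $\|\Delta\psi\|_2^2\lesssim1/J$, and $J$ is arbitrary.
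\end{proof}

\section{Proof of Proposition~\ref{prop.exp}}\label{sec.exp}
For $A\subset\Z^d$, let
$$X(A)=\sum_y\varphi(y)\,\one\{A\cap(y+K)\neq\emptyset\}.$$
This functional is nondecreasing, depends only on the trace of $A$ on a finite set, and satisfies $X(A\cup A')\le X(A)+X(A')$. Moreover, with $h=h_K$,
$$X(\{x\})=\one_K*\varphi(x),\qquad\E[X(\mathcal T_c^x)]=h*\varphi(x).$$
Since $\mu$ has an exponential moment, $f$ is smooth near $1$, with $f(1)=f'(1)=1$. So there are $\eta,C_2>0$, depending only on $\mu$, such that
\begin{equation}\label{Taylor}
e^\alpha f(1+\beta)\le1+\alpha+\beta+C_2(\alpha+\beta)^2,\qquad\text{if }\alpha,\beta\ge0\text{ and }\alpha+\beta\le\eta.
\end{equation}

\noindent\emph{Step 1: a supersolution.} By~\eqref{Zhu}, we have $h\le bg$ outside a finite set. As $Pg\le g$, the function $\kappa=(\one_K+Ph-bg)^+$ is finitely supported. It does not depend on $\varphi$. Define
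$$H=b\,g*\varphi,\qquad W=2H+\kappa*\varphi,\qquad\rho=C_2\,g*W^2,$$
so that $\rho=P\rho+C_2W^2$. We claim that for suitable $\varepsilon$ and $\delta$, the hypothesis~\eqref{hyp} implies
\begin{equation}\label{super}
W\le\eta\qquad\text{and}\qquad\rho\le H.
\end{equation}
Indeed, $W\le2\varepsilon+\delta\|\kappa\|_1$, since $g\le G$. Lemma~\ref{lem.3G} gives $g*H^2\le C_1\varepsilon H$. Also, since $(g*\kappa)/g$ is bounded,
$$g*(\kappa*\varphi)^2\le\delta\|\kappa\|_1\cdot g*\kappa*\varphi\le C'\delta H,$$
where $C'$ depends on $K$ and $b$, but not on $\varphi$ or $\delta$. Hence $\rho\le C_2(8C_1\varepsilon+2C'\delta)H$. We get~\eqref{super} by taking $\varepsilon=\min\{\eta/4,1/(16C_1C_2)\}$, and then $\delta$ small enough.

\noindent\emph{Step 2: one branching random walk.} We show that for all $x\in\Z^d$,
\begin{equation}\label{one}
\E\big[e^{X(\mathcal T_c^x)}\big]-1\le h*\varphi(x)+H(x).
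\end{equation}
Let $\Phi(t)=e^t-1-t$, which is increasing on $[0,\infty)$. Let $R_n^x\subset\mathcal T_c^x$ be the set of positions of the vertices of generation less than $n$, and put $r_n(x)=\E[\Phi(X(R_n^x))]$. By monotone convergence and~\eqref{super}, it is enough to prove that $r_n\le\rho$ for all $n$.

We have $r_0=0$. Assume that $r_n\le\rho$, fix $x$, and let $\xi$ be the number of children of the root. By subadditivity,
$$X(R_{n+1}^x)\le\alpha+X_1+\dots+X_\xi,\qquad\text{with }\alpha=X(\{x\}).$$
Here the $X_i$ are independent of each other and of $\xi$, and distributed as $X(R_n^y)$ for a uniformly chosen neighbor $y$ of $x$. Set
$$\beta=\E[e^{X_1}]-1=\E[X_1]+Pr_n(x).$$
Since $\E[X_1]\le(Ph)*\varphi(x)$ and $Pr_n\le P\rho\le\rho\le H$, we have
$$\alpha+\beta\le(\one_K+Ph)*\varphi(x)+H(x)\le W(x)\le\eta.$$
Using the monotonicity of $\Phi$, then $\E[\xi]=1$, and then~\eqref{Taylor}, we obtain
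\begin{align*}
r_{n+1}(x)&\le\E\big[\Phi(\alpha+X_1+\dots+X_\xi)\big]=e^\alpha f(1+\beta)-1-\alpha-\E[X_1]\\
&\le Pr_n(x)+C_2W(x)^2\le\rho(x).
\end{align*}
This completes the induction and proves~\eqref{one}.

\noindent\emph{Step 3: the interlacement set.} Let $\mathcal J_x$ be the union of a Poisson number, with mean $u/g(x)$, of independent copies of $\mathcal T_c^x$. For any finite set $A$, by~\eqref{Zhu} and~\eqref{law},
$$\PP(\mathcal J_x\cap A=\emptyset)=e^{-uh_A(x)/g(x)}\longrightarrow\PP(\mathcal I^u\cap A=\emptyset),\qquad\text{as }|x|\to\infty.$$
By inclusion-exclusion, the trace of $\mathcal J_x$ on any finite set converges in law to that of $\mathcal I^u$. Hence $\E[e^{X(\mathcal J_x)}]\to\E[e^{X(\mathcal I^u)}]$. On the other hand, subadditivity of $X$ and~\eqref{one} give
$$\E\big[e^{X(\mathcal J_x)}\big]\le\exp\Big(\frac u{g(x)}\big(\E[e^{X(\mathcal T_c^x)}]-1\big)\Big)\le\exp\Big(u\,\frac{h*\varphi(x)+H(x)}{g(x)}\Big).$$
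By~\eqref{mass} and~\eqref{Zhu}, the last fraction tends to $(\BCap(K)+b)\|\varphi\|_1\le2b\|\varphi\|_1$. \qed

\section{Proof of Theorem~\ref{thm.main}}\label{sec.main}
\subsection{Sparse subsets of long paths}
A $*$-path in $\Z^k$ is a finite sequence of points in which consecutive terms are at distance at most one. If $\gamma$ is a $*$-path and $L\ge1$ is an integer, then $\lfloor\gamma/L\rfloor$, with integer parts taken coordinatewise, is also a $*$-path. The next lemma is a version of the dyadic construction in~\cite{R}.

\begin{lem}\label{lem.dyadic}
For any $k\ge1$ and $n\ge0$, there is a family $\Lambda_n$ of at most $45^{k2^n}$ subsets of $\Z^k$, each with $2^n$ points, such that
\begin{enumerate}
\item every $*$-path from $0$ to $\{|x|\ge2\cdot5^n\}$ contains a member of $\Lambda_n$;
\item for all $Y\in\Lambda_n$ and $a\in\mathbb R^k$, one has $\sum_{y\in Y}(1+|y-a|)^{-1}\le8$.
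\end{enumerate}
\end{lem}
\begin{proof}
For $x\in\Z^k$, consider the box $B_n(x)=\{v\in\Z^k:\lfloor v/5^n\rfloor=x\}$. Define $\Lambda_0(x)=\{\{x\}\}$, and
$$\Lambda_{n+1}(x)=\big\{Y\cup Z:\ Y\in\Lambda_n(y),\ Z\in\Lambda_n(z),\ \lfloor y/5\rfloor=x,\ |z-y|=4\big\}.$$
We take $\Lambda_n=\Lambda_n(0)$. There are at most $5^k9^k$ choices for $(y,z)$, so $|\Lambda_n(x)|\le45^{k(2^n-1)}$ by induction.

For the first item, we show that a $*$-path $\gamma$ of diameter at least $2\cdot5^n$ which meets $B_n(x)$ contains a member of $\Lambda_n(x)$. This is clear for $n=0$. At rank $n+1$, pick $v\in\gamma\cap B_{n+1}(x)$ and let $y=\lfloor v/5^n\rfloor$. Some point of $\gamma$ is at distance at least $5^{n+1}$ from $v$, so $\lfloor\gamma/5^n\rfloor$ visits a point $z$ with $|z-y|=4$. It remains to apply the induction hypothesis to $B_n(y)$ and $B_n(z)$.

Since $5^n+4\cdot5^n=5^{n+1}$, another induction shows that all points of a member of $\Lambda_n(x)$ lie within distance $5^n$ of $B_n(x)$. When $|z-y|=4$, the boxes $B_n(y)$ and $B_n(z)$ are more than $3\cdot5^n$ apart, so the sets $Y$ and $Z$ above are more than $5^n$ apart. It follows that a member of $\Lambda_n$ has $2^n$ points, of which at most $2^j$ lie in any set of diameter at most $5^j$. The sum in the second item is thus at most $1+\sum_{j\ge1}2^j\cdot2/5^{j-1}\le8$.
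\end{proof}

\subsection{Proof of $u_*<\infty$}
Take $k=d$ in Lemma~\ref{lem.dyadic}. For $Y\in\Lambda_n$, the second item gives $\|G*\one_Y\|_\infty\lesssim1$. By Lemma~\ref{lem.cap}, $\BCap(Y)\ge c2^n$, for some $c=c(d,\mu)>0$. If the origin lies in an infinite component of $\mathcal V^u$, then for each $n$ some member of $\Lambda_n$ is contained in $\mathcal V^u$. By~\eqref{law}, this has probability at most $(45^de^{-cu})^{2^n}$, which tends to $0$ if $u$ is large enough. By translation invariance, $p(u)=0$ for such $u$. \qed

\subsection{Proof of $u_*>0$}
Given $\ell$ and $u$, call a site $z\in\Z^2$ \emph{bad} if $\mathcal I^u$ meets the frame $\ell z+\square_\ell$, and \emph{good} otherwise.

\begin{prop}\label{prop.bad}
There are integers $\ell,M\ge2$ and a real $u_0>0$, such that for all $u\le u_0$ and $n\ge0$,
$$\PP\big(\text{a $*$-path of bad sites joins $0$ to }\{|z|\ge2M5^n\}\big)\le e^{-2^n}.$$
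\end{prop}

The positivity of $u_*$ follows from this by a Peierls argument. Let $u\le u_0$, and let $E_j$ be the event that a $*$-path of bad sites joins $(j,0)$ to a site at distance at least $j$ from it. If $2M5^n\le j<2M5^{n+1}$, then $\PP(E_j)\le e^{-2^n}$. Thus $\sum_j\PP(E_j)<\infty$, and almost surely only finitely many $E_j$ occur. Now if all nearest neighbor components of good sites are finite, then by planar duality every box $[-N,N]^2$ is surrounded by a $*$-circuit of bad sites, and infinitely many $E_j$ occur. So almost surely there is an infinite component of good sites. Frames are connected, and the frames of two neighboring sites share a side. Hence $p(u)=1$ for all $u\le u_0$, and $u_*\ge u_0$.

\begin{proof}[Proof of Proposition~\ref{prop.bad}]
Take $k=2$ in Lemma~\ref{lem.dyadic}, and let $\ell\ge2$ and $M\ge\ell^{d-4}$ be integers, to be fixed below. For $y\in\Z^2$ and $Y\in\Lambda_n$, set
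$$Q_y=\{z\in\Z^2:|z-My|\le2M\},\qquad X_Y=\frac{10}M\sum_{y\in Y}\big|\{z\in Q_y:z\text{ is bad}\}\big|.$$
Suppose that $\gamma$ is a $*$-path as in the statement. Then $\lfloor\gamma/M\rfloor$ contains some $Y\in\Lambda_n$. For each $y\in Y$, there is $v\in\gamma$ with $|v-My|<M$. As $\gamma$ has diameter at least $2M$, it has a point at each of the distances $1,\dots,M$ from $v$, and these $M$ bad sites lie in $Q_y$. So the event in the statement implies that
\begin{equation}\label{event}
X_Y\ge10\cdot2^n\qquad\text{for some }Y\in\Lambda_n.
\end{equation}

Fix $Y\in\Lambda_n$. Then $X_Y$ is the sum appearing in Proposition~\ref{prop.exp}, for
$$K=\square_\ell\qquad\text{and}\qquad\varphi=\frac{10}M\sum_{y\in Y}\sum_{z\in Q_y}\one_{\{\ell z\}}.$$
Each site belongs to at most $25$ of the squares $Q_y$, and $|Q_y|\le25M^2$, so
\begin{equation}\label{norms}
\|\varphi\|_\infty\le250/M,\qquad\|\varphi\|_1\le250M\cdot2^n.
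\end{equation}
To bound $G*\varphi$ at a point $x\in\Z^d$, let $z_0$ minimize $|x-\ell z|$ over $z\in\Z^2$. For $z\ne z_0$, we have $|x-\ell z|\ge\ell|z-z_0|/2$, and hence $G(x-\ell z)\lesssim\ell^{4-d}/|z-z_0|$, since $d\ge5$. Furthermore,
$$\sum_{z\in Q_y\setminus\{z_0\}}\frac1{|z-z_0|}\lesssim\frac M{1+|y-z_0/M|}.$$
Indeed, if $|My-z_0|\le4M$, the sum is at most $\sum_{j=1}^{6M}8j/j=48M$, and otherwise each term is at most $2/|My-z_0|$. Summing over $y\in Y$ with the second item of Lemma~\ref{lem.dyadic}, and using~\eqref{norms} for the term $z=z_0$, we get $G*\varphi(x)\lesssim\ell^{4-d}+1/M$. As $M\ge\ell^{d-4}$, this gives
\begin{equation}\label{potential}
\|G*\varphi\|_\infty\le C_3\,\ell^{4-d},
\end{equation}
with $C_3$ independent of $\ell$, $M$, $n$ and $Y$.

We now choose the parameters, none of which depends on $n$ or $Y$. By Lemma~\ref{lem.frame}, we can fix $\ell$ such that
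$$b:=\varepsilon\ell^{d-4}/C_3>\BCap(\square_\ell).$$
Let $\delta$ be given by Proposition~\ref{prop.exp} for $\square_\ell$ and $b$. Fix $M\ge\max\{\ell^{d-4},250/\delta\}$, and let $u_0=1/(500\,bM)$. By~\eqref{norms} and~\eqref{potential}, the hypothesis~\eqref{hyp} holds, and Proposition~\ref{prop.exp} gives $\E[e^{X_Y}]\le e^{2^n}$, for all $u\le u_0$. By Markov's inequality and a union bound, the event~\eqref{event} has probability at most
$$45^{2\cdot2^n}\cdot e^{-10\cdot2^n}\cdot e^{2^n}\le e^{-2^n},$$
since $45^2<e^8$. This proves Proposition~\ref{prop.bad}, and with it Theorem~\ref{thm.main}.
\end{proof}

\end{document}
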